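\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,hmarginratio=1:1]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LH}{L\!H}
\newcommand{\SP}{S\!P}
\newcommand{\kk}{\Bbbk}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\End}{End}

\title{Loop Hecke algebras at all values of the parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

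\begin{document}

\begin{abstract}
The loop Hecke algebra $\LH_n$ of Damiani, Martin and Rowell is a finite dimensional quotient of the loop braid group algebra, depending on a parameter $t$. For $t\neq\pm1$ its structure is known by their work and that of Janssens, Lacabanne, Schelstraete and Vaz. We determine $\LH_n$ for all $n$ and all $t$, over every field. The results are as follows.
\begin{enumerate}
\item Over any commutative ring in which $t-1$ is invertible, $\LH_n$ is an explicit algebra of block triangular matrices with entries in a ring with relations $y^2=nz$ and $(t+1)z=0$.
\item For $t=-1\neq1$ the dimension is $\frac12\big(4^{n-1}+\binom{2n-2}{n-1}\big)$ and the Cartan matrix is triangular with all entries in the triangle equal to $1$, as conjectured by Damiani, Martin and Rowell. The algebra is hereditary exactly when the characteristic does not divide $n$.
\item For every $t\neq1$ there is a faithful local representation with two-dimensional local space.
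\item For $t=1$ there is a basis of pairs consisting of a matching and a coset in $S_n$. In characteristic $2$, arbitrary set partitions replace matchings. Over $\Cc$ the semisimple quotient is $\Cc S_n$, which was also conjectured, and the Cartan matrix is given by plethysms.
\item The natural map $\LH_a\otimes\LH_b\to\LH_{a+b}$ is injective over every field and for every $t$.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

The Hecke algebra is the quotient of the braid group algebra by the quadratic relation that holds in the Burau representation. Replacing points in the plane by unlinked circles in space leads from the braid group to the loop braid group $LB_n$, which has two families of generators $\sigma_i,\rho_i$ \cite{FRR}. The Burau representation extends to $LB_n$ \cite{Ver}. Damiani, Martin and Rowell \cite{DMR} imposed on the group algebra the quadratic relations between $\sigma_i$ and $\rho_i$ that hold in this extension. They called the result the loop Hecke algebra $\LH_n$, and showed that it is finite dimensional.

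The main theorem of \cite{DMR} describes a quotient $\SP_n$ of $\LH_n$ for $t\neq1$, namely its image in the Burau--Rittenberg representation on tensor space. A computation there shows that $\LH_n\cong\SP_n$ for $t\neq\pm1$ and $n\le7$. Janssens, Lacabanne, Schelstraete and Vaz \cite{JLSV} removed the bound on $n$. They found a parameter-free presentation and a basis, proved that the dimension over $\Cc$ is $\frac12\binom{2n}{n}$ for $t\neq\pm1$ (with versions for more general coefficients), and established a Schur--Weyl duality with half of quantum $\mathfrak{gl}_{1|1}$.

At $t=\pm1$ the algebra is larger, and these results do not apply. For $t=-1$, conjectures on the dimension, Cartan matrix and quiver are made in \cite[\S6]{DMR} on the evidence of $n\le7$. For $t=1$ it is conjectured there that the semisimple quotient is $\Cc S_n$, and no general formula is proposed for the dimension or the radical. To our knowledge both cases have remained open.

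\medskip

Here we determine $\LH_n$ over every commutative ring in which $t-1$ is either invertible (Theorem~\ref{th:main}) or zero (Theorem~\ref{th:one}). This covers every parameter over every field $\kk$. The dimensions are:
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|c|l}
 & \dim\LH_n & n=1,2,\dots,7\\ \hline
t\neq\pm1 & \binom{2n-1}{n-1} & 1,3,10,35,126,462,1716\\
t=-1,\ \chr\kk\neq2 & \frac12\big(4^{n-1}+\binom{2n-2}{n-1}\big) & 1,3,11,42,163,638,2510\\
t=1,\ \chr\kk\neq2 & \sum_{d}\frac{(n!)^2}{4^d\,d!\,(n-2d)!} & 1,3,15,114,1170,15570,256410\\
t=1,\ \chr\kk=2 & \sum_{\pi}[S_n:S_\pi] & 1,3,16,131,1496,22482,426833
\end{array}
\]
In the last row $\pi$ runs over the set partitions of $\{1,\dots,n\}$, and $S_\pi$ is the Young subgroup. The first row is the case of \cite{JLSV}. Our proof includes it, but we claim no novelty when $t^2-1$ is invertible. The second and third rows agree with all the values computed in \cite[\S6]{DMR}.

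The method for $t\ne1$ has two parts. The upper bound comes from $n-1$ commuting idempotents, which cut $\LH_n$ into cyclic modules. These are conjugates of the idempotents $\chi_i$ of \cite{DMR}, which are the generators $D_i$ of \cite{JLSV}. The lower bound comes from a deformation of the free fermion form of the Burau representation, for which see Kauffman and Saleur \cite{KS}. We allow the creation operators to square to a scalar $z$, and the loop braid relations survive when $(t+1)z=0$. This accounts for the exceptional value $t=-1$. No computer calculation is used.

\medskip

\emph{Outline of the paper.}
Section~\ref{s:pres} recalls $\LH_n$ and rewrites its relations symmetrically. Section~\ref{s:arith} gives a spanning set when $t-1$ is invertible. Section~\ref{s:reps} constructs the representations and proves the structure theorem, and Section~\ref{s:lin} reads off the representation theory. Section~\ref{s:one} treats $t=1$. Section~\ref{s:disc} lists some remaining questions.

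\section{Loop braid groups and loop Hecke algebras}\label{s:pres}

Let $R$ be a commutative ring and $t\in R$. Put $u=t-1$ and $[k]=\{1,\dots,k\}$. We write $[a,b]=ab-ba$ and $\{a,b\}=ab+ba$. Permutations are composed as functions.

\begin{definition}[\cite{DMR}]
The $R$-algebra $\LH_n$ has generators $\sigma_i,\rho_i$ for $1\le i<n$. The $\sigma_i$ satisfy the braid relations, the $\rho_i$ satisfy the Coxeter relations of $S_n$, and $\sigma_i\rho_j=\rho_j\sigma_i$ for $|i-j|>1$. Further,
\begin{gather}
\rho_i\rho_{i+1}\sigma_i=\sigma_{i+1}\rho_i\rho_{i+1},\qquad
\rho_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\rho_{i+1},\label{e:mixed}\\
(\sigma_i-1)(\rho_i+1)=(\rho_i-1)(\sigma_i+t)=(\sigma_i-1)(\sigma_i+t)=0.\label{e:local}
\end{gather}
\end{definition}

We do not require $t$ to be invertible. A permutation and its image in $\LH_n$ are denoted by the same letter, and $s_{ij}$ is the transposition of $i$ and $j$. Thus $\rho_i=s_{i,i+1}$.

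The next lemma is McCool's presentation of the pure loop braid group \cite{McC}, written for the elements $1+x_{ij}$ and combined with \eqref{e:local}.

\begin{lemma}\label{l:pres}
The algebra $\LH_n$ is generated by $RS_n$ and elements $x_{ij}$, for $i\ne j$ in $[n]$, subject to the following relations, in which $i,j,k,l$ are distinct and $w\in S_n$:
\begin{gather}
wx_{ij}w^{-1}=x_{w(i)w(j)},\tag{P1}\\
x_{ij}s_{ij}=-x_{ij},\qquad x_{ij}+x_{ji}=u(1-s_{ij}),\qquad x_{ij}^2=ux_{ij},\tag{P2}\\
[x_{ij},x_{kl}]=0,\qquad [x_{ik},x_{jk}]=0,\tag{P3}\\
[x_{ij},\,x_{ik}+x_{jk}+x_{ik}x_{jk}]=0.\tag{P4}
\end{gather}
The generators are related by $\sigma_i=(1+x_{i,i+1})\rho_i=\rho_i-x_{i,i+1}$.
\end{lemma}

\begin{proof}
The element $x_{12}=\sigma_1\rho_1-1$ commutes with $\rho_3,\dots,\rho_{n-1}$, so $x_{w(1)w(2)}=wx_{12}w^{-1}$ is well defined and (P1) holds. The first relation in \eqref{e:mixed} gives $\sigma_i\rho_i=1+x_{i,i+1}$ for all $i$. Conversely, (P1) implies that relation and the distant commutation of $\sigma_i$ with $\rho_j$. It remains to translate the other relations, and we may do so up to conjugation by $S_n$.

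Distant commutation of the $\sigma_i$ is the first half of (P3). Put $g_{ij}=1+x_{ij}$ and $w_0=\rho_1\rho_2\rho_1$. Since $\sigma_i=\rho_ig_{i+1,i}$, we have
\begin{align*}
\rho_1\sigma_2\sigma_1&=w_0\,g_{31}g_{21},&\sigma_2\sigma_1\rho_2&=w_0\,g_{21}g_{31},\\
\sigma_1\sigma_2\sigma_1&=w_0\,g_{32}g_{31}g_{21},&\sigma_2\sigma_1\sigma_2&=w_0\,g_{21}g_{31}g_{32}.
\end{align*}
So the second relation in \eqref{e:mixed} is the second half of (P3). Given this, the braid relation is (P4).

Finally $(\sigma_1-1)(\rho_1+1)=x_{12}(1+\rho_1)$. When this vanishes we have $\sigma_1=\rho_1-x_{12}$ and $x_{21}=-\rho_1x_{12}$. Then
\begin{align*}
(\rho_1-1)(\sigma_1+t)&=x_{12}+x_{21}-u(1-\rho_1),\\
(\sigma_1-1)(\sigma_1+t)&=(\rho_1-1)(\sigma_1+t)+x_{12}^2-ux_{12}.
\end{align*}
So \eqref{e:local} is equivalent to (P2).
\end{proof}

\section{Basic arithmetic when $t-1$ is invertible}\label{s:arith}

In this section $u$ is invertible, $A=\LH_n$ and $m=n-1$. Put $e_{ij}=u^{-1}x_{ij}$. By (P1) and (P2) these are idempotents, and
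\begin{equation}\label{e:two}
s_{ij}=1-e_{ij}-e_{ji},\quad e_{ij}s_{ij}=-e_{ij},\quad e_{ij}e_{ji}=e_{ij},\quad s_{ij}(1-e_{ij})=1-e_{ij}.
\end{equation}
We single out the last strand. For $i\in[m]$ put
\[
N_i=e_{in},\qquad M_i=e_{ni}.
\]
The $N_i$ commute by (P3). By \eqref{e:two} we have $N_iM_i=N_i$ and $M_iN_i=M_i$, so
\begin{equation}\label{e:MN}
M_i-N_i\in(1-N_i)AN_i.
\end{equation}

\subsection{Three strands}

For distinct $i,j\in[m]$ define
\[
T_{ji}=s_{ij}N_i(1-N_j),\qquad Z_{ji}=(1-N_j)M_iN_j.
\]
Fix such a pair and write $s=s_{ij}$. The elements
\[
Q=(1-N_i)(1-N_j),\quad F=N_i(1-N_j),\quad G=(1-N_i)N_j,\quad P=N_iN_j
\]
are orthogonal idempotents with sum $1$. Conjugation by $s$ fixes $P$ and $Q$, and exchanges $F$ and $G$.

\begin{lemma}\label{l:three}
With this notation:
\begin{enumerate}
\item[(a)] $sQ=Q$ and $sP=-P$;
\item[(b)] $GM_iF=T_{ji}$, and $QM_iP=Z_{ji}=-Z_{ij}$;
\item[(c)] $(QM_iF)\,s\,(GM_iP)=3Z_{ji}$;
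\item[(d)] $e_{ji}=N_j-T_{ji}+Z_{ji}$;
\item[(e)] $(t+1)Z_{ji}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:two} we have $s_{in}Q=s_{jn}Q=Q$ and $Ps_{in}=Ps_{jn}=-P$. Since $s=s_{in}s_{jn}s_{in}$, this gives (a).

Put $p=QM_iF$, $h=GM_iF$, $p'=GM_iP$ and $q=QM_iP$. By \eqref{e:MN},
\begin{equation}\label{e:Mdec}
M_i=N_i+p+h+p'+q.
\end{equation}
Hence $Z_{ji}=q$, and (a) gives $Z_{ij}=sqs=-q$. The transposition $r=s_{in}=1-N_i-M_i$ is
\[
r=Q+G-F-P-p-h-p'-q.
\]
We take components of the identity $rsr=srs$. First,
\[
F(rsr)F=Fs(F+p+h)=sh,\qquad F(srs)F=s(GrG)s=F.
\]
So $h=sF=T_{ji}$, which completes (b). Next,
\[
Q(rsr)P=(Q-p-q)\,s\,(-P-p'-q)=psp'-2q,\qquad Q(srs)P=q.
\]
This gives (c). For (d) we compute
\[
e_{ji}=(rN_j)(N_jr)=(G-P-p'-q)(G-P-h-p')=N_j-h+q.
\]
By (P4), $e_{ji}$ commutes with $N_i+N_j+uN_iN_j=F+G+(t+1)P$. The elements $N_j$ and $h$ commute with it too. Its commutator with $q$ is $\pm(t+1)q$, so (e) follows.
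\end{proof}

\subsection{Weights}

For $I\subseteq[m]$ put $\eps_I=\prod_{i\in I}N_i\prod_{i\notin I}(1-N_i)$. These are orthogonal idempotents with sum $1$. For $w\in S_m$ we have $w\eps_Iw^{-1}=\eps_{w(I)}$. Lemma~\ref{l:three}(a) gives
\begin{equation}\label{e:stab}
w\eps_I=\eps_Iw=\sgn(w|_I)\,\eps_I\qquad\text{if } w\in S_m,\ w(I)=I.
\end{equation}

Let $\varpi_1,\dots,\varpi_m$ be the standard basis of $\Zz^m$. Give $\eps_IA\eps_J$ the \emph{weight} $\sum_{i\in I}\varpi_i-\sum_{j\in J}\varpi_j$ and the \emph{degree} $|J|-|I|$. Both are algebra gradings on $A$. Define
\[
Y_i=M_i-N_i-\sum_{j\in[m]\setminus\{i\}}(T_{ji}+Z_{ji}).
\]
Conjugation by $S_m$ permutes the indices of $T_{ji}$, $Z_{ji}$ and $Y_i$.

\begin{lemma}\label{l:YZ}
The elements $T_{ji}$, $Z_{ji}$, $Y_i$ have weights $\varpi_j-\varpi_i$, $-\varpi_i-\varpi_j$, $-\varpi_i$ respectively. For distinct $i,j,k\in[m]$,
\[
[Y_i,Z_{jk}]=0,\qquad Y_iY_j=nZ_{ij}.
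\]
\end{lemma}

\begin{proof}
Let $k\neq i,j$. The element $T_{ji}\in GAF$ commutes with $N_k$. So does $e_{ji}$, by (P3), and hence so does $Z_{ji}\in QAP$, by Lemma~\ref{l:three}(d). This gives the first two weights.

By \eqref{e:MN}, $Y_i\in(1-N_i)AN_i$. For $j\neq i$, \eqref{e:Mdec} shows that $M_i-T_{ji}-Z_{ji}=N_i+p+p'$ commutes with $N_j$. The other terms in the definition of $Y_i$ also commute with $N_j$. So $Y_i$ has weight $-\varpi_i$.

By (P3), $[M_i,e_{jk}]=0$. The element $M_i$ has components of degrees $0,1,2$, and the one of degree $1$ is $Y_i$. The element $e_{jk}$ has components of degrees $0,2$, and the one of degree $2$ is $Z_{jk}$. So the degree $3$ component of the commutator is $[Y_i,Z_{jk}]$, which therefore vanishes.

Now fix $i,j$. Put $M_i'=Y_i+\sum_{k\neq i,j}(T_{ki}+Z_{ki})$, and define $M_j'$ symmetrically. The weights show that
\[
QM_iF=QM_i'F,\qquad sGM_iP=-FM_jP=-FM_j'P,\qquad QM_i'FM_j'P=M_i'M_j'.
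\]
So Lemma~\ref{l:three}(c) reads $M_i'M_j'=3Z_{ij}$. Its component of weight $-\varpi_i-\varpi_j$ is
\[
Y_iY_j+\sum_{k\neq i,j}(T_{ki}Z_{kj}+Z_{ki}T_{kj})=3Z_{ij}.
\]
By Lemma~\ref{l:three}(a),
\begin{align*}
T_{ki}Z_{kj}&=s_{ik}Z_{kj}N_kN_i=Z_{ij}s_{ik}N_kN_i=-Z_{ij}N_k,\\
Z_{ki}T_{kj}&=s_{jk}Z_{ji}(1-N_k)=s_{jk}(1-N_j)(1-N_k)Z_{ji}=-Z_{ij}(1-N_k).
\end{align*}
Each of the $n-3$ terms of the sum is thus $-Z_{ij}$, and $Y_iY_j=nZ_{ij}$.
\end{proof}

\subsection{A spanning set}

Write $\eps_k=\eps_{[k]}$ for $0\le k\le m$, and put
\[
y_k=Y_k\eps_k\in\eps_{k-1}A\eps_k,\qquad z_k=Z_{k-1,k}\,\eps_k\in\eps_{k-2}A\eps_k.
\]
For $k\le l$ define $\omega_{kl}=z_{k+2}z_{k+4}\cdots z_l$ if $l-k$ is even (so $\omega_{kk}=\eps_k$), and $\omega_{kl}=y_{k+1}\omega_{k+1,l}$ if $l-k$ is odd. For each $I\subseteq[m]$ choose $w_I\in S_m$ mapping $[\,|I|\,]$ onto $I$.

\begin{proposition}\label{p:span}
Let $|I|=k$ and $|J|=l$. If $k>l$ then $\eps_IA\eps_J=0$. If $k\le l$ then $\eps_IA\eps_J$ is spanned over $R$ by $w_I\omega_{kl}w_J^{-1}$. If $l-k\ge2$, this element is killed by $t+1$.
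\end{proposition}

\begin{proof}
The subalgebra generated by $S_m$ and the $N_i,Y_i,Z_{ij}$ contains the $M_i$. Hence it contains the $s_{in}$, and then all the $e_{ij}$. So it is $A$.

If $i\in J$ then $Y_i\eps_J$ is conjugate under $S_m$ to $y_{|J|}$, and otherwise it is zero. The same holds for $Z_{ij}\eps_J$ and $z_{|J|}$, according to whether $i,j\in J$. By \eqref{e:stab}, each component $\eps_Ig\eps_J$ of each of our generators $g$ is therefore zero or of the form $\pm w_Ivw_J^{-1}$, with $v$ one of $\eps_{|J|},y_{|J|},z_{|J|}$. It follows that $w_I^{-1}\eps_IA\eps_Jw_J$ is spanned by the products of the elements $\eps_a,y_a,z_a$ that start with $\eps_k$ and end with $\eps_l$. All these vanish if $k>l$.

We claim that
\[
y_{a-1}y_a=nz_a,\qquad z_{a-1}y_a=y_{a-2}z_a.
\]
The first identity is in Lemma~\ref{l:YZ}. For the second, conjugate $Y_{a-2}Z_{a-1,a}\eps_a\in\eps_{a-3}A\eps_a$ by the $3$-cycle $a-2\mapsto a\mapsto a-1\mapsto a-2$. By \eqref{e:stab} it is unchanged. On the other hand it becomes $Y_aZ_{a-2,a-1}\eps_a$, which is $z_{a-1}y_a$ by Lemma~\ref{l:YZ}.

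These identities reduce each of the products to a multiple of $\omega_{kl}$. The last assertion follows from Lemma~\ref{l:three}(e).
\end{proof}

\section{On Clifford and local representations}\label{s:reps}

\subsection{Clifford systems}

Put $K=R[z]/((t+1)z)$. A \emph{Clifford system} in a $K$-algebra consists of elements $a_1,\dots,a_n,b_1,\dots,b_n$ such that, with $a_{ij}=a_i-a_j$,
\begin{gather*}
a_i^2=0,\qquad b_i^2=z,\qquad \{a_i,a_j\}=\{b_i,b_j\}=0\quad(i\ne j),\\
\{a_{ij},b_k\}=\delta_{ik}-\delta_{jk}\quad(\text{all } i,j,k).
\end{gather*}

\begin{proposition}\label{p:cliff}
A Clifford system defines a homomorphism from $\LH_n$, given by
\[
x_{ij}\mapsto u\,b_ia_{ij},\qquad s_{ij}\mapsto1-(b_i-b_j)a_{ij}.
\]
\end{proposition}

\begin{proof}
In this proof $e_{ij}$ denotes $b_ia_{ij}$, and $s_{ij}$ denotes $1-e_{ij}-e_{ji}$. Since $a_{ij}^2=0$, we have $e_{ij}^2=e_{ij}=e_{ij}e_{ji}$. This gives (P2) and $s_{ij}^2=1$.

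Fix $i,j$ and write $a=a_{ij}$, $b=b_i-b_j$ and $s=1-ba$. Then $as=-a$. For any difference $v=a_{kl}$ we have $[s,v]=\{v,b\}a$, and so
\[
svs=v-\{v,b\}a.
\]
The right side is $v$ with the indices $i$ and $j$ exchanged. For $k\ne i,j$ the element $b_k$ anticommutes with $a$ and $b$, so it commutes with $s$. Also
\[
sb_i=b_j+(z-b_jb_i)a=b_js.
\]
So conjugation by $s_{ij}$ transposes the indices $i,j$ in every $e_{kl}$ and every $s_{kl}$. The Coxeter relations and (P1) follow.

For any two differences $v,v'$ of the $a$'s, and any $i,k$,
\[
[b_iv,b_kv']=\{v,b_k\}\,b_iv'-\{v',b_i\}\,b_kv-\{b_i,b_k\}\,vv'.
\]
This gives (P3). For distinct $i,j,k$ put $\Omega=a_{ij}a_{ik}=a_{ik}a_{jk}$. The same formula gives
\[
[e_{ij},e_{ik}]=b_ia_{jk}-2z\Omega,\qquad[e_{ij},e_{jk}]=-b_ia_{jk}.
\]
Let $P=e_{ik}e_{jk}=-b_ib_j\Omega$. Since $a_{ij}\Omega=\Omega a_{ij}=0$, we find
\[
Pe_{ij}=P,\qquad e_{ij}P=-b_i(b_j+b_i)\Omega=P-z\Omega.
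\]
The left side of (P4) is therefore sent to $-u^2(2+u)z\Omega$. This is zero because $2+u=t+1$.
\end{proof}

\subsection{The structure theorem}

Consider the graded commutative ring
\[
C=R[y,z]/\big(y^2-nz,\ (t+1)z\big)=K\oplus Ky,\qquad\deg y=1,\quad\deg z=2.
\]
Its component $C_d$ is spanned by $c_d$, where $c_{2k}=z^k$ and $c_{2k+1}=yz^k$. The $c_d$ form an $R$-basis of $R[y,z]/(y^2-nz)$. Hence
\begin{equation}\label{e:Cd}
C_0\cong C_1\cong R,\qquad C_d\cong R/(t+1)\quad(d\ge2).
\end{equation}

Let $\Lambda$ be the exterior algebra over $C$ on $f_1,\dots,f_m$. It has the usual basis $f_I$, $I\subseteq[m]$. Let $E_{IJ}\in\End_C(\Lambda)$ be the matrix units, and define the $R$-subalgebra
\[
\Gamma_n=\bigoplus_{|I|\le|J|}C_{|J|-|I|}\,E_{IJ}\ \subseteq\ \End_C(\Lambda).
\]

\begin{theorem}\label{th:main}
Let $R$ be a commutative ring and let $t\in R$ be such that $t-1$ is invertible. Then $\LH_n\cong\Gamma_n$ for all $n\geq1$.
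\end{theorem}

\begin{proof}
For $i\in[m]$ let $\beta_i$ be left multiplication by $f_i$ on $\Lambda$, and let $a_i$ be the corresponding contraction. Define $\zeta$ by $\zeta f_I=(-1)^{|I|}yf_I$. Then $\zeta$ anticommutes with all $\beta_i$ and $a_i$, and $\zeta^2=nz$. Put
\begin{equation}\label{e:model}
a_n=0,\qquad b_i=\beta_i+za_i\quad(i\in[m]),\qquad b_n=\zeta-\sum_{k\in[m]}\beta_k+z\sum_{k\in[m]}a_k.
\end{equation}
Then $b_n^2=nz-mz=z$, and $\{b_i,b_n\}=z-z=0$ and $\{a_i,b_n\}=-1$ for $i\in[m]$. The other relations of a Clifford system are immediate.

Let $\Phi$ be the homomorphism given by Proposition~\ref{p:cliff}. Its image lies in $\Gamma_n$, which contains all the operators $\beta_ka_l$, $\zeta a_l$ and $za_ka_l$.

We have $\Phi(N_i)=\beta_ia_i$, so $\Phi(\eps_I)=E_{II}$. For $i,j\in[m]$ the operator $\Phi(s_{ij})=1-(\beta_i-\beta_j)a_{ij}$ is the automorphism of $\Lambda$ exchanging $f_i$ and $f_j$. Finally
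\[
\Phi(M_i)=-b_na_i=\sum_k\beta_ka_i-\zeta a_i-z\sum_ka_ka_i.
\]
Comparing weights gives $\Phi(Y_i)=-\zeta a_i$ and $\Phi(Z_{ki})=-za_ka_i$. Therefore, for $|I|=k\le l=|J|$,
\[
\Phi(w_I\omega_{kl}w_J^{-1})=\pm c_{l-k}E_{IJ}.
\]
By Proposition~\ref{p:span} and \eqref{e:Cd}, $\Phi$ maps $\eps_IA\eps_J$ bijectively onto $C_{l-k}E_{IJ}$. For $|I|>|J|$ the component $\eps_IA\eps_J$ is zero.
\end{proof}

\subsection{A faithful local representation}

Let $V$ be a free module of rank two with basis $0,1$, and order the basis of $V\otimes V$ as $00,10,01,11$. Define
\begin{equation}\label{e:Rmat}
\boldsymbol\sigma=\begin{pmatrix}1&0&0&(1-t)z\\0&1-t&t&0\\0&1&0&0\\0&0&0&-t\end{pmatrix},\qquad
\boldsymbol\rho=\begin{pmatrix}1&0&0&0\\0&0&1&0\\0&1&0&0\\0&0&0&-1\end{pmatrix}.
\end{equation}
At $z=0$ these are the Burau--Rittenberg matrices of \cite{DMR}.

\begin{theorem}\label{th:local}
Suppose that $t-1$ is invertible. Let $\sigma_i$ and $\rho_i$ act by \eqref{e:Rmat} on the factors $i,i+1$ of $V^{\otimes n}$, where $V=K^2$. This is a faithful representation of $\LH_n$.

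If $R=\kk$ is a field and $t\neq\pm1$, then $K=\kk$ and $z=0$. If $t=-1\ne1$, the representation remains faithful when $z$ is specialised to any non-zero element of $\kk$.
\end{theorem}

\begin{proof}
Identify $V^{\otimes n}$ with the exterior algebra $\Lambda'$ over $K$ on $f_1,\dots,f_n$, reading a word as the indicator function of a subset. Let $\psi_i$ and $\partial_i$ be the multiplication and contraction operators. Then $a_i=\partial_i$ and $b_i=\psi_i+z\partial_i$ form a Clifford system, and
\[
b_ia_{i,i+1}=\psi_i\partial_i-\psi_i\partial_{i+1}-z\partial_i\partial_{i+1}.
\]
This operator is even, so it acts on the factors $i,i+1$ only. There it sends
\[
00\mapsto 0,\qquad 10\mapsto10,\qquad 01\mapsto-10,\qquad 11\mapsto11+z\cdot00.
\]
So Proposition~\ref{p:cliff} gives the matrices \eqref{e:Rmat}.

To prove faithfulness we invert \eqref{e:model}. For $i\in[m]$ define operators on $\Lambda'$ by
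\[
\hat a_i=a_{in},\qquad\hat\beta_i=b_i-z\hat a_i,\qquad\hat\zeta=b_n+\sum_{k\in[m]}\hat\beta_k-z\sum_{k\in[m]}\hat a_k.
\]
The Clifford relations show that these have the same squares and anticommutators as the operators $a_i,\beta_i,\zeta$ on $\Lambda$. Also $\hat a_i$ kills the unit $1\in\Lambda'$. For $I=\{i_1<\dots<i_k\}$ and $e\in\{0,1\}$ set
\[
\Theta(y^ef_I)=\hat\beta_{i_1}\cdots\hat\beta_{i_k}\,\hat\zeta^{\,e}\cdot1.
\]
The $K$-linear map $\Theta\colon\Lambda\to\Lambda'$ intertwines the two families of operators, so it is $\LH_n$-linear. The top degree term of $\Theta(y^ef_I)$ is $f_I\wedge(f_1+\dots+f_n)^e$, and these terms form a basis of $\Lambda'$. So $\Theta$ is an isomorphism. The module $\Lambda$ is faithful by Theorem~\ref{th:main}.

If $t=-1$ and $\kappa\in\kk^\times$, then each $c_d$ is non-zero in $C/(z-\kappa)=\kk[y]/(y^2-n\kappa)$. So $\Gamma_n$ still acts faithfully on $\Lambda/(z-\kappa)\Lambda$.
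\end{proof}

\begin{remark}
For $z\ne0$ the matrix $\boldsymbol\sigma$ does not conserve charge, so the pair \eqref{e:Rmat} is outside the class studied in \cite{MRT}. As a Yang--Baxter operator alone, $\boldsymbol\sigma$ is covered by Hietarinta's classification \cite{Hie}; see \cite{MR} on operators of this shape. A corner entry at $t=-1$ is also tried, without a conclusion, in a suppressed footnote in the arXiv source of \cite{DMR}. What Theorem~\ref{th:local} adds is the extension to $LB_n$ and its faithfulness on $\LH_n$.
\end{remark}

\section{Linear structure of $\LH_n$ for $t\neq1$}\label{s:lin}

\subsection{Simple modules, Cartan matrix and quiver}

\begin{corollary}\label{c:field}
Let $\kk$ be a field and $1\neq t\in\kk$. Then $\LH_n$ has $n$ simple modules $L_0,\dots,L_{n-1}$. They are absolutely simple, and $\dim L_k=\binom{n-1}{k}$. Let $P_l$ be the projective cover of $L_l$.
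\begin{enumerate}
\item[(i)] If $t\ne-1$, then $\LH_n\cong\SP_n$ has dimension $\binom{2n-1}{n-1}$ and its radical has square zero.
\item[(ii)] If $t=-1$, then $[P_l:L_k]$ is $1$ for $k\le l$ and $0$ for $k>l$, and
\[
\dim\LH_n=\sum_{k\le l}\binom{n-1}{k}\binom{n-1}{l}=\frac12\left(4^{n-1}+\binom{2n-2}{n-1}\right).
\]
\item[(iii)] If $t=-1$ and $n\neq0$ in $\kk$, then $\LH_n$ is the algebra of all block upper triangular matrices with block sizes $\binom{n-1}{0},\dots,\binom{n-1}{n-1}$. It is Morita equivalent to the path algebra of the linearly oriented quiver $A_n$, so it is hereditary. Its Loewy length is $n$.
\item[(iv)] If $t=-1$ and $n=0$ in $\kk$, then the quiver has arrows $y\colon l\to l-1$ and $z\colon l\to l-2$, with relations $y^2=0$ and $yz=zy$. The algebra is not hereditary, and its Loewy length is $\lfloor n/2\rfloor+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The terms of $\Gamma_n$ with $|I|<|J|$ form a nilpotent ideal. The quotient is the product of the matrix algebras of sizes $\binom{n-1}{k}$. This gives the simple modules, and shows that $P_l=\LH_n\eps_l$. Hence $[P_l:L_k]=\dim C_{l-k}$, and the basic algebra is $\bigoplus_{k\le l}C_{l-k}E_{[k][l]}$.

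In case (i) we have $C=\kk[y]/(y^2)$, and the isomorphism with $\SP_n$ is Theorem~\ref{th:local}. If $t=-1$, then every $C_d$ has dimension one. The dimensions in (i) and (ii) follow by Vandermonde's identity. In case (iii) we have $C=\kk[y]$, and setting $y=1$ identifies $\Gamma_n$ with the block triangular algebra.

In case (iv) we have $C=\kk[y,z]/(y^2)$, which gives the quiver and relations. The characteristic is odd, so $n\geq3$ and a relation $y^2=0$ does occur. The element $c_d$ is a path of length $\lceil d/2\rceil$, and $d\le n-1$. This gives the Loewy length.
\end{proof}

Parts (ii) and (iii) prove the conjectures on $t=-1$ in \cite[\S6]{DMR}. (In the arXiv version the closed formula is misprinted with $n^2$ for $4^{n-1}$. The matrix formula beside it, and the table, agree with (ii).) Part (iv) shows that the conjectured quiver does not persist in every characteristic, although the Cartan matrix does.

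\subsection{On the elements $\chi_i$}

Let $\chi_i=(\sigma_i-\rho_i)/(1-t)=e_{i,i+1}$. It is conjectured in \cite[\S6]{DMR} that a product of $j$ such elements cuts $\LH_n$ down to its first $j$ blocks. This holds for every $t\neq1$ if the factors are taken in decreasing order.

\begin{proposition}
If $t-1$ is invertible and $1\le j<n$, then
\[
\LH_n/(\chi_j\cdots\chi_2\chi_1)\ \cong\bigoplus_{|I|\le|J|<j}C_{|J|-|I|}E_{IJ}.
\]
\end{proposition}

\begin{proof}
For distinct $a,b,c$ we have $e_{bc}e_{ab}=e_{bc}s_{bc}e_{ac}s_{bc}=-e_{ac}e_{bc}s_{bc}=e_{bc}e_{ac}$. By induction, $\chi_j\cdots\chi_1=e_{j,j+1}\cdots e_{1,j+1}$. This is conjugate to $N_j\cdots N_1=\sum_{I\supseteq[j]}\eps_I$. The ideal is therefore generated by the $\eps_I$ with $|I|\ge j$. In $\Gamma_n$ it is the sum of the columns with $|J|\geq j$.
\end{proof}

The order matters. For $n\ge3$ the increasing product $\chi_1\chi_2$ acts on $L_1$ as $-\beta_1a_{23}\ne0$, so $L_1$ does not survive in the quotient by it.

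\section{Linear structure of $\LH_n$ for $t=1$}\label{s:one}

Now let $u=0$. Then (P2) says that $x_{ji}=-x_{ij}$, $x_{ij}^2=0$ and $x_{ij}s_{ij}=-x_{ij}$. Given the first of these, (P3) says that all the $x_{ij}$ commute, and (P4) is redundant. So
\begin{equation}\label{e:t1}
\LH_n=(D\rtimes S_n)\big/\big(x_{ij}(1+s_{ij})\big),\qquad D=R[x_{ij}]/(x_{ij}+x_{ji},\,x_{ij}^2).
\end{equation}
The commutative algebra $D$ has a basis $x_\gamma$ indexed by the simple graphs $\gamma$ on $[n]$. Here $x_\gamma$ is the product of the $x_{ij}$ over the edges $i<j$ of $\gamma$.

\subsection{A basis}

For a set partition $\pi$ of $[n]$, let $S_\pi$ be the group of permutations preserving each block. Put $x_\pi=x_\gamma$, where $\gamma$ joins the least element of each block to the other elements of that block. Call $\pi$ a \emph{matching} if every block has size at most $2$. Put $R_\pi=R$ if $\pi$ is a matching, and $R_\pi=R/2R$ otherwise.

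\begin{theorem}\label{th:one}
Let $R$ be any commutative ring and $t=1$. Then
\[
\LH_n=\bigoplus_\pi\ \bigoplus_{g}R\,x_\pi g,\qquad R\,x_\pi g\cong R_\pi,
\]
where $g$ runs over representatives of the cosets $S_\pi g$ in $S_n$. Multiplication is determined by (P1), by the rule $x_\pi w=\sgn(w)x_\pi$ for $w\in S_\pi$, and by the following rule. The product $x_{ij}x_\pi$, for $i<j$, is zero if $i$ and $j$ lie in one block of $\pi$. Otherwise it is $x_{\pi'}$, where $\pi'$ merges their two blocks.
\end{theorem}

\begin{proof}
\emph{Relations in $\LH_n$.} Let $\gamma$ be a graph whose components are the blocks of $\pi$. The transpositions along its edges generate $S_\pi$. So for $w\in S_\pi$ we have
\begin{equation}\label{e:slide}
x_\gamma w=\sgn(w)x_\gamma,\qquad
x_\gamma x_{w(i)w(j)}=x_\gamma wx_{ij}w^{-1}=\sgn(w)x_{ij}x_\gamma w^{-1}=x_\gamma x_{ij}.
\end{equation}
We draw three consequences.
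\begin{enumerate}
\item[(a)] If a graph has a cycle, its monomial is zero. Indeed, suppose $i,j$ lie in one component of $\gamma$. Choose $w\in S_\pi$ such that $\{w(i),w(j)\}$ is an edge of $\gamma$. Then $x_\gamma x_{ij}=0$.
\item[(b)] If two edges of $\gamma$ meet, then $2x_\gamma=0$. Indeed \eqref{e:slide} gives
\[
x_{12}x_{13}=x_{12}x_{23}=x_{13}x_{23}=x_{13}x_{21}=-x_{12}x_{13}.
\]
\item[(c)] If $\gamma$ is a forest, then $x_\gamma=x_\pi$. Indeed, grow each tree one edge at a time from its least vertex, and use \eqref{e:slide} to reattach each new edge to that vertex. Signs are immaterial by (b), unless $\pi$ is a matching, and then there is nothing to do.
\end{enumerate}

\emph{There are no further relations.} Let $D_0\subseteq D$ be the $R$-span of the following elements: $x_\gamma$ for $\gamma$ containing a cycle; $2x_\gamma$ for $\gamma$ with two edges that meet; and $x_\gamma-x_{\gamma'}$ for forests $\gamma,\gamma'$ with the same components. It is stable under multiplication by each $x_{ij}$. It is also stable under $S_n$, since $\gamma\ne\gamma'$ in the last family forces $2x_\gamma,2x_{\gamma'}\in D_0$. The quotient algebra is
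\[
X=D/D_0=\bigoplus_\pi R_\pi x_\pi,
\]
with the multiplication in the statement. By (a)--(c) we may replace $D$ by $X$ in \eqref{e:t1}.

In $X$ we have
\begin{equation}\label{e:slideX}
x_\pi x_{w(i)w(j)}=x_\pi x_{ij}\qquad(w\in S_\pi).
\end{equation}
If $i,j$ lie in one block, both sides vanish. If $i,j$ are both singletons, $w$ fixes them. In the remaining case both sides are $\pm x_{\pi'}$ for a partition $\pi'$ that is not a matching, so they agree.

Let $\mathcal J\subseteq X\rtimes S_n$ be the span of the elements $x_\pi(w-\sgn w)g$, with $w\in S_\pi$ and $g\in S_n$. It is stable under multiplication by $S_n$ on both sides. It is stable under left multiplication by $x_{ij}$, because $S_\pi\subseteq S_{\pi'}$. By \eqref{e:slideX},
\[
x_\pi(w-\sgn w)\,g\,x_{ij}=x_{g^{\vphantom{1}}(i)g(j)}\,x_\pi(w-\sgn w)\,g,
\]
so it is stable under right multiplication by $x_{ij}$ too. Thus $\mathcal J$ is an ideal. It contains the elements $x_{ij}(1+s_{ij})$, and it maps to zero in $\LH_n$ by \eqref{e:slide}. So $\LH_n=(X\rtimes S_n)/\mathcal J$. The $\pi$-component of this quotient is free over $R_\pi$ on the cosets $S_\pi g$.
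\end{proof}

\subsection{Radical and Cartan matrix}

The relations \eqref{e:t1} are homogeneous for $\deg x_{ij}=1$ and $\deg S_n=0$. Write $\LH_n=\bigoplus_dA_d$ for the resulting grading, and $A_+=\bigoplus_{d>0}A_d$. Then $A_+^d=\bigoplus_{e\ge d}A_e$.

Below, $\mathsf s_\lambda$ is a Schur function, $\mathsf s_\nu[\mathsf h_2]$ and $\mathsf s_\nu[\mathsf e_2]$ are plethysms, and $\langle\ ,\ \rangle$ is the Hall inner product.

\begin{corollary}\label{c:one}
Let $\kk$ be a field and $t=1$.
\begin{enumerate}
\item[(i)] If $\chr\kk\neq2$, then $\dim A_d=(n!)^2/\big(4^d\,d!\,(n-2d)!\big)$ for $2d\le n$, and $A_d=0$ for $2d>n$. If $\chr\kk=2$, then $\dim\LH_n=\sum_\pi[S_n:S_\pi]$, summed over all set partitions.
\item[(ii)] The ideal $A_+$ is nilpotent and $\LH_n/A_+=\kk S_n$. So the simple $\LH_n$-modules are the simple $\kk S_n$-modules.
\item[(iii)] Let $\chr\kk=0$. Then $\LH_n/\rad=\kk S_n$, and the Loewy length is $\lfloor n/2\rfloor+1$. For partitions $\lambda,\mu$ of $n$, the multiplicity of the Specht module $S^\lambda$ in the $d$-th radical layer of the projective cover of $S^\mu$ is
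\[
\sum_{\nu\vdash d}\ \sum_{\kappa\vdash n-2d}\big\langle\mathsf s_\lambda,\ \mathsf s_\nu[\mathsf h_2]\,\mathsf s_\kappa\big\rangle\,\big\langle\mathsf s_\mu,\ \mathsf s_\nu[\mathsf e_2]\,\mathsf s_\kappa\big\rangle.
\]
Summing over $d$ gives the Cartan matrix. The term $d=1$ gives the quiver: there is one arrow $\mu\to\lambda$ for each $\kappa\vdash n-2$ such that $\lambda/\kappa$ is a horizontal strip and $\mu/\kappa$ is a vertical strip.
\end{enumerate}
\end{corollary}

\begin{proof}
There are $n!/(2^d\,d!\,(n-2d)!)$ matchings with $d$ pairs, and each has $n!/2^d$ cosets. So (i) and (ii) follow from Theorem~\ref{th:one}. In characteristic $0$ it follows that $\rad=A_+$ and $\rad^d/\rad^{d+1}\cong A_d$. It remains to decompose $A_d$ as an $S_n$-bimodule.

Let $\pi$ be the matching with pairs $\{1,2\},\dots,\{2d-1,2d\}$. Its stabiliser is
\[
H=(S_2\wr S_d)\times S_{n-2d}=S_\pi\rtimes L,\qquad L=S_d\times S_{n-2d},
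\]
where $S_d$ permutes the pairs and preserves the order inside each. The group $L$ commutes with $x_\pi$. Since $s_{ij}x_{ij}=x_{ij}=-x_{ij}s_{ij}$, the $H$-bimodule $B=x_\pi\kk H$ is the regular $L$-bimodule, with $S_\pi$ acting trivially on the left and by the sign on the right.

The multiplication map $\kk S_n\otimes_HB\otimes_H\kk S_n\to A_d$ is onto. Both sides have dimension $[S_n:H]^2|L|$, so it is an isomorphism. Now decompose $\kk L$ as the sum over $(\nu,\kappa)$ of the endomorphism algebras of the modules $S^\nu\boxtimes S^\kappa$. We use the standard fact \cite[Ch.~I, Appendix~A]{Mac} that inducing $U^{\otimes d}\otimes S^\nu$ from $S_2\wr S_d$ to $S_{2d}$ gives the Frobenius characteristic $\mathsf s_\nu[\operatorname{ch}U]$. The $(\nu,\kappa)$ summand therefore induces to $\mathsf s_\nu[\mathsf h_2]\mathsf s_\kappa$ on the left and to $\mathsf s_\nu[\mathsf e_2]\mathsf s_\kappa$ on the right. This proves the formula. The description of the quiver is Pieri's rule.
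\end{proof}

In particular the conjecture on $t=1$ in \cite[\S6]{DMR} holds. We can also extend the inclusion $\SP_n\hookrightarrow\SP_{n+1}$ of \cite{DMR}, and its counterpart in \cite{JLSV}, to $\LH_n$ at all parameters.

\begin{corollary}
Over any field and for any $t$, the natural map $\LH_a\otimes\LH_b\to\LH_{a+b}$ is injective.
\end{corollary}

\begin{proof}
For $t\neq1$, Theorem~\ref{th:local} shows that $\LH_a\otimes\LH_b$ acts faithfully on $V^{\otimes a}\otimes V^{\otimes b}$, with $V=\kk^2$. This action factors through $\LH_{a+b}$. For $t=1$, the map sends distinct products of basis elements from Theorem~\ref{th:one} to distinct basis elements, up to sign.
\end{proof}

\section{Discussion and avenues for future work}\label{s:disc}

The restriction $t\neq1$ in Theorem~\ref{th:local} is necessary. At $t=1$ we have $\dim\LH_n\ge n!$, so no fixed finite dimensional $V$ gives faithful representations on $V^{\otimes n}$ for all $n$.

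Theorems~\ref{th:main} and~\ref{th:one} describe the universal algebra over $\Zz[t]$ after inverting $t-1$ and after reducing modulo $t-1$. The first shows that the torsion at $t=-1$ is killed by $t+1$ itself, once $t-1$ is inverted. We have not determined the $(t-1)$-power torsion, which is what glues the two descriptions together. Nor have we computed the Cartan matrix at $t=1$ in small positive characteristic.

It is suggested in \cite{DMR} to study the larger algebras obtained by dropping one of the mixed relations in \eqref{e:local}. The relations (P1), (P3) and (P4) come from the group alone, and so remain available there. It would be interesting to know whether the joint eigenspaces of the commuting elements $x_{1n},\dots,x_{n-1,n}$ control those algebras as well.

\end{document}
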